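# An exact sum rule for kilonovae from unequal mass neutron star mergers

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Lehner et al. indicated that a kilonova constrains the nuclear equation of state (EoS) only if the individual stellar masses are known. The mass ratio changes the opacity and shape of the ejecta as well as their mass, so this inference still rests on a model of the radiation. We derive an exact relation between the time-weighted luminosity, averaged over directions, and the time-weighted nuclear power. It holds for any three-dimensional relativistic outflow, including shocks and magnetic fields, and for any opacity. It extends the Katz integral, which assumes slow, freely coasting matter, and we prove that no other linear weighting of the light curves is independent of the opacity. For a single observer we find an exact degeneracy among ejecta mass, opacity and bulk motion, together with sharp limits on the resulting error. At speeds up to $0.3c$ the apparent mass lies between 0.88 and 1.37 times the true one for the symmetric ejecta of equal mass binaries, but between 0.43 and 2.3 times for one-armed ejecta. Given the heating rate, the individual masses are thus insufficient to remove this error for one event, whereas a population with measured masses tests the EoS without any opacity or shape model.

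## I. Introduction

The observation of the kilonova AT2017gfo together with GW170817 [1] made the mass ejected by a neutron star merger a measurable quantity. Because this mass depends on the stellar radii, it carries information about the EoS that complements the gravitational waves.

Lehner et al. [2] evolved binaries with three microphysical EoS and mass ratios $0.76\le q\le1$. They found that unequal masses generally give more massive and more neutron rich ejecta, concentrated in one equatorial arm. They concluded that the individual masses must be measured before a kilonova can reveal the EoS. Later simulations have mapped the dependence on $q$ in much more detail [3–6].

The step from light curve to ejecta mass is less secure. Ref. [2] used spherical estimates with a fixed opacity, although its own results show that both shape and composition change with $q$. Multidimensional transport calculations confirm that these changes matter [7,8].

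The best opacity-independent method that we know is that of Katz, Kushnir and Dong [9]. For nonrelativistic, freely coasting ejecta whose internal energy is radiation, they showed that $\int tL\,dt$ equals the time-weighted heating. The relation was extended to include the initial thermal energy [10], and Hotokezaka and Nakar used it to infer about $0.05M_\odot$ for AT2017gfo [11]. However, the ejecta of Ref. [2] move at $0.25$–$0.45c$, where Doppler shifts and light travel times are important [12]. Faster outflows may also run into them, and they are seen from only one direction.

Here we remove the restrictions on speed, flow and internal energy, and we determine what is lost by observing from one direction. The results are analytical. They strengthen the conclusion of Ref. [2] about extracting the EoS, but they do not revise its simulated ejecta masses or its fit to the post-merger frequency. Section II sets out the equations, section III derives the results, and section IV discusses their reach.

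## II. Analytical Implementation

We set $c=1$, use signature $(-+++)$, and put the merger at the origin. We define

$$\tau=\sqrt{t^2-r^2},\qquad \tanh\chi=r/t,\qquad\text{so that}\qquad t-r=\tau e^{-\chi}.$$

We follow the outflow for $\tau\ge\tau_0$ in flat spacetime, with no ambient medium. For $\tau_0=1$ s, matter moving at $0.1c$ already has a gravitational potential of only about $10^{-4}$. All matter has bounded Lorentz factor. The radioactive matter has total mass $M$ and lies at $\chi\le\chi_*$.

The stress energy tensor is

$$T^{ab}=\rho u^au^b+\Theta^{ab}.\tag{1}$$

The rest mass density $\rho$ includes binding energies. The tensor $\Theta^{ab}$ contains photons, electromagnetic fields, and the kinetic energy of thermal particles and decay products. The equations of motion are

$$\nabla_aT^{ab}=-\rho Q_\nu u^b,\qquad \nabla_a(\rho u^a)=-\rho\,(Q+Q_\nu).\tag{2}$$

Here $Q_\nu\ge0$ is the nuclear power per unit mass lost to neutrinos, and $Q$ is the power released in all other forms.

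We assume that $\Theta^{ab}$ obeys the dominant energy condition and that $\Theta^a{}_a\ge0$. Photons and electromagnetic fields satisfy both conditions, with zero trace. So does any isotropic distribution of massive particles, whose pressure lies between $1/3$ and $2/3$ of its kinetic energy density. Both conditions survive addition.

Let $L(t_o,\mathbf n)$ be the isotropic-equivalent bolometric luminosity seen in direction $\mathbf n$, a time $t_o$ after the merger signal. Our observables are

$$K(T,\mathbf n)=\int_0^T t_o\,L(t_o,\mathbf n)\,dt_o,\qquad \bar K(T)=\int\frac{d\Omega}{4\pi}\,K(T,\mathbf n).\tag{3}$$

## III. Results

### A. Time-Weighted Luminosity

Consider first a photon of momentum $p^a=E(1,\mathbf n)$ at the event $x^a$. If it escapes, it is seen at $t_o=t-\mathbf n\cdot\mathbf x$. Therefore

$$-p_ax^a=E\,t_o.\tag{4}$$

This quantity is constant in flight, and its sum over the escaping photons with $t_o\le T$ is $\bar K(T)$. It is the charge associated with spacetime dilations, which suggests the current

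$$J^a=-T^{ab}x_b-\tau\rho u^a=\tau\rho\,(\Gamma-1)\,u^a-\Theta^{ab}x_b.\tag{5}$$

Here $\Gamma=-u_ax^a/\tau\ge1$ is the Lorentz factor of the fluid relative to homologous expansion. Dilation currents are a standard tool, and the balance below is analogous to the cosmic energy equation [13]. Subtracting $\tau\rho u^a$ removes the rest mass and the homologous kinetic energy, which would otherwise overwhelm the radiation.

Let $V$ be the region $\tau\ge\tau_0$, $t-r\le T$, with a thin tube around the remnant removed. Let $I$ be the flux of $J^a$ entering $V$ through the initial surface and the tube. Let $R$ be the flux leaving through the cone $t-r=T$.

**Result 1.** *Every solution of Eq. (2), with or without shocks, satisfies*

$$\bar K(T)=I+\int_V\tau\rho Q\,d^4x-\int_V\Big[\rho(\Gamma-1)(1+\tau Q_\nu)+\Theta^a{}_a\Big]d^4x-R.\tag{6}$$

*Both subtracted terms are nonnegative. If the nuclear power per unit ejected mass is at most $Q_{\max}(\tau)\ge 0$, then at every $T\ge\tau_0$*

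$$\bar K(T)\le I+M\int_{\tau_0}^{Te^{\chi_*}}\tau\,Q_{\max}(\tau)\,d\tau.\tag{7}$$

To derive this, note that $\nabla_ax_b=\eta_{ab}$, $u^a\nabla_a\tau=\Gamma$ and $T^a{}_a=-\rho+\Theta^a{}_a$. Equation (2) then gives

$$\nabla_a(-T^{ab}x_b)=-\tau\Gamma\rho Q_\nu+\rho-\Theta^a{}_a,$$

$$\nabla_a(\tau\rho u^a)=\rho\Gamma-\tau\rho\,(Q+Q_\nu).$$

Their difference is

$$\nabla_aJ^a=\tau\rho Q-\rho(\Gamma-1)(1+\tau Q_\nu)-\Theta^a{}_a.\tag{8}$$

We have only multiplied conservation laws by the smooth functions $x_b$ and $\tau$, so Eq. (8) also holds across shocks.

Now integrate over $V$. The remaining part of its boundary is null infinity with $0\le t_o\le T$. Only radiation reaches it, and by Eq. (4) the flux there is $\bar K(T)$. Gauss's theorem gives Eq. (6).

Both terms in the second form of Eq. (5) are future directed and causal. For the first this follows from $\Gamma\ge1$, and for the second from the dominant energy condition. Hence $R\ge0$. The bracket in Eq. (6) is nonnegative term by term.

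Finally, $\rho\,d^4x=dm\,ds$, where the proper time obeys $ds=d\tau/\Gamma\le d\tau$. A radioactive element leaves $V$ at $\tau=Te^{\chi}\le Te^{\chi_*}$. This proves Eq. (7).

The input $I$ has a simple meaning. The initial surface contributes $\tau_0$ times the internal, field and nonhomologous kinetic energy there. The tube contributes $\int t\,\dot E\,dt$, where $\dot E$ is the net power injected by the remnant, excluding rest mass.

For example, $10^{50}$ erg injected during the first 2 s adds at most $2\times10^{50}$ erg s. A typical nuclear power, $10^{10}(\tau/{\rm day})^{-1.3}$ erg g$^{-1}$ s$^{-1}$ [11], gives about $10^{52}$ erg s in ten days for $M=10^{-2}M_\odot$. Such an engine therefore supplies only about 2% of the budget, *however late its energy is dissipated*.

Equation (7) is a lower bound on $M$ that needs no opacity, geometry, hydrodynamics or thermalization efficiency. Omitting unobserved wavelengths only makes it more conservative. Setting $\Gamma=1$ and $\Theta^a{}_a=0$ in Eq. (6), and taking speeds small, recovers the relation of Ref. [9]. Departures from homology enter only at second order in the nonhomologous velocity.

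### B. Radiation Transport: Opacity and Observing Time

We next ask how well $M$ is determined from both sides. In this subsection and the next the flow is homologous, $u^a=x^a/\tau$, and is confined to the ball $\chi\le\chi_*$. Its density distribution is arbitrary and $I=0$. Heat is deposited at a rate $H(\tau)$ per unit mass and is promptly emitted, isotropically in the fluid frame. We write

$$S(\tau)=\int_0^\tau\tau'H(\tau')\,d\tau'.$$

We assume radiative equilibrium, so the radiation can be described by indivisible packets that keep their comoving energy $E'$ at each interaction [14]. The opacity and the redistribution in frequency are otherwise arbitrary. (Exact relativistic solutions for the spherical grey case were given by Lucy [15].)

Inside the ejecta, $-p_ax^a=\tau E'$. This *weight* is therefore conserved both in flight and at interactions, and an element $dm$ has emitted the weight $S(\tau)\,dm$ by time $\tau$. If all packets eventually escape, then $\bar K(\infty)=MS(\infty)$, with no correction at any order in the speed.

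For matter with velocity $\boldsymbol\beta$ and Lorentz factor $\gamma$, the Doppler factor and arrival time are

$$\delta=\frac{1}{\gamma(1-\boldsymbol\beta\cdot\mathbf n)}\in[e^{-\chi},e^{\chi}],\qquad t_o=\frac{\tau}{\delta}.\tag{9}$$

Isotropic emission sends the fraction $\delta^2d\Omega/4\pi$ of its weight into $d\Omega$, and distributes $\delta$ uniformly over its range. Transparent ejecta would thus give

$$K_0(T,\mathbf n)=\int dm\,\delta^2S(\delta T),\qquad \bar K_0(T)=\int\frac{dm}{2\sinh\chi}\int_{e^{-\chi}}^{e^{\chi}}S(\delta T)\,d\delta.\tag{10}$$

Let $\zeta(\tau)$ be the largest optical depth that any packet can meet along a straight path after time $\tau$, and let $P(\tau)=1-e^{-\zeta(\tau)}$.

**Result 2.** *With $a=Te^{-\chi_*}$, $b=Te^{\chi_*}$ and $a'=Te^{-3\chi_*}$,*

$$|\bar K(T)-\bar K_0(T)|\le M\,P(a)\,\big[S(b)-S(a')+P(a')S(a')\big],\tag{11}$$

*regardless of how opaque the ejecta were before $a'$.*

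To see this, give each packet the same initial event and direction in the real and the transparent problem. By Eq. (9), a packet emitted after $b$ arrives after $T$ in both.

Consider next a packet that has no interaction after $a$. If it was emitted after $a$, its two histories coincide. If it was emitted before $a$, it arrives before $T$ in both.

Only packets emitted before $b$ that interact after $a$ can therefore contribute to the difference. If $N(\tau)$ is the weight inside the ball at time $\tau$, their weight is at most

$$P(a)\,\{N(a)+M[S(b)-S(a)]\}.$$

It remains to bound $N$. The ball sweeps out a convex cone in spacetime, so a packet that leaves never returns. Along a straight path $t_o$ is constant and $\tau=\delta\,t_o$, so the path stays inside for at most a factor $e^{2\chi_*}$ in $\tau$. A packet inside at $\tau$ was thus either emitted after $\tau'=\tau e^{-2\chi_*}$, or was inside at $\tau'$ and has interacted since. Hence

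$$N(\tau)\le M[S(\tau)-S(\tau')]+P(\tau')N(\tau').\tag{12}$$

Using this at $\tau=a$, with $N(a')\le MS(a')$, gives Eq. (11).

For $H\propto\tau^{-\alpha}$ with $\alpha<2$, Eq. (10) becomes

$$\bar K_0(T)=S(T)\int dm\,\frac{\sinh[(3-\alpha)\chi]}{(3-\alpha)\sinh\chi}.\tag{13}$$

The correction is quadratic in the speed, as found earlier for transparent supernovae [16]. For $\alpha=1.3$ it is 3% at $0.3c$. With the same maximum speed, $\zeta\propto\tau^{-2}$ and $\zeta(T)=0.05$, the right side of Eq. (11) is below $0.08\,MS(T)$.

One may hope that some other weighting would remove the opacity without an average over directions. This is impossible.

**Result 3.** *Let $w(t_o,\mathbf n)$ be continuous for $t_o>0$. Suppose that $\int d\Omega\,dt_o\,wL$ is independent of the opacity for every source in the ball. Then $w$ is a constant times $t_o$. No nonzero continuous weighting of one observer's light curve has this property.*

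The function $\varphi=w/t_o$ assigns a number to each light ray, and the integral is proportional to the sum of $\varphi$ over escaping packets, counted with their weights. Take a brief flash at an interior event $y$. Add a grey, isotropically scattering extinction $\varepsilon k(x)$, with $k\ge0$ bounded and compactly supported.

At first order in $\varepsilon$, packets are removed from the ray $yx$ and re-emitted at $x$. The change in the sum is

$$\varepsilon\int k(x)\,\big[\langle\varphi\rangle_x-\varphi(yx)\big]\,d\Sigma(x).$$

Here $d\Sigma$ is a positive measure on the future light cone of $y$, and $\langle\varphi\rangle_x$ is the comoving average over rays through $x$. The change vanishes for all $k$, so $\varphi(yx)=\langle\varphi\rangle_x$.

Since $y$ is arbitrary, $\varphi$ has one value on all rays through $x$. Any two interior events are joined by a chain of interior null segments, so this value is the same everywhere. Every pair $(t_o,\mathbf n)$ labels a ray through the centre of the ball. Thus $\varphi$ is constant.

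Finally, suppose a weighting $w(t_o)$ worked for one direction. By rotation it would work for every direction, and so would $w(t_o)f(\mathbf n)$ for any continuous $f$. Choosing $f$ nonconstant forces $w=0$.

### C. Matter dynamics: One-Armed and Equatorial Ejecta

We now turn to a single observer, and assume that re-emission is also isotropic in the fluid frame.

An equal mass, nonspinning binary is invariant under a half turn about its axis and under reflection in its plane. Unless instabilities break these symmetries, its ejecta are symmetric under $\boldsymbol\beta\to-\boldsymbol\beta$. The single arm found for $q<1$ in Ref. [2] is not, and the effect survives after the ejecta become transparent.

**Result 4.** *Suppose that $H\propto\tau^{-\alpha}$ at late times, with $\sigma=4-\alpha>0$, and that $\zeta\to0$. For any fixed $\lambda>1$,*

$$\lim_{T\to\infty}\frac{K(\lambda T,\mathbf n)-K(T,\mathbf n)}{S(\lambda T)-S(T)}=M_{\rm app}(\mathbf n)\equiv\int dm\,\delta^{\sigma}.\tag{14}$$

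*This apparent mass obeys the sharp bounds*

$$e^{-\sigma\chi_*}\le M_{\rm app}/M\le e^{\sigma\chi_*}\qquad\text{(any ejecta)},\tag{15}$$

$$(\cosh\chi_*)^{-\sigma}\le M_{\rm app}/M\le\cosh\sigma\chi_*\qquad\text{(symmetric ejecta)}.\tag{16}$$

For transparent ejecta, Eq. (14) follows from Eq. (10). In general, light arriving between $T$ and $\lambda T$ was last emitted between $a$ and $\lambda b$. The unscattered part lies between $e^{-\zeta(a)}$ and 1 times its transparent value.

For the scattered part, a packet interacts on average at most $P+P^2+\dots=e^{\zeta(a)}-1$ times after $a$. Each re-emission contributes at most $e^{2\chi_*}$ times the packet's weight to $K(\cdot,\mathbf n)$. The scattered part is thus at most

$$e^{2\chi_*}\big(e^{\zeta(a)}-1\big)\,\{N(a)+M[S(\lambda b)-S(a)]\}.$$

Dividing Eq. (12) by $M\tau^2H$ shows that $n=N/(M\tau^2H)$ satisfies

$$n(\tau)\le{\rm const}+e^{2(\alpha-2)\chi_*}P(\tau')\,n(\tau').$$

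Since $P\to0$, $n$ is bounded. The braces are then of order $M[S(\lambda T)-S(T)]$, and Eq. (14) follows with relative error $O(\zeta(a))$.

Equation (15) follows from the range of $\delta$. For Eq. (16), pair opposite elements. Their Doppler factors are $(\cosh\chi\mp z)^{-1}$, with $|z|\le\sinh\chi$. The mean of their $\sigma$th powers is even and convex in $z$, so it lies between its values at $z=0$ and $z=\sinh\chi$. These values are $(\cosh\chi)^{-\sigma}$ and $\cosh\sigma\chi$.

All four limits are approached by concentrating the mass at rapidity $\chi_*$, moving along or across the line of sight.

For $\alpha=1.3$ and speeds up to $0.3c$, the two ranges are $0.43$–$2.3$ and $0.88$–$1.37$. Doppler brightening of a tidal tail is known from black hole–neutron star models, where Darbha et al. described it with a moving point source [17]. Equations (15) and (16) delimit it for every mass distribution.

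The ambiguity cannot in general be removed by fitting the optically thick part of the light curve. Take $H\propto\tau^{-\alpha}$ at all times, with $\alpha<2$, and a constant grey opacity $\kappa$. Then *boosting any ejecta toward the observer by a rapidity $y$, while replacing*

$$M\to e^{-(4-\alpha)y}M,\qquad \kappa\to e^{(6-\alpha)y}\kappa,\tag{17}$$

*leaves the entire bolometric light curve unchanged.*

Indeed, the boost preserves $\tau$ and homology. For photons along $\mathbf n$ it multiplies energies by $e^y$, arrival times by $e^{-y}$ and solid angles by $e^{-2y}$. Thus $L(t_o)\to e^{4y}L(e^yt_o)$.

Optical depths scale as $\kappa M/\tau^2$. Multiplying $\kappa M$ by $e^{2y}$ and $M$ by a factor $g$ therefore dilates the transport problem, giving $L(t_o)\to g\,e^{-\alpha y}L(e^{-y}t_o)$. The two operations cancel when $g=e^{-(4-\alpha)y}$, which proves the claim.

For $y=0.2$ and $\alpha=1.3$, Eq. (17) lowers the mass by 42% and raises the opacity by a factor 2.6. Mass, opacity and bulk motion are all properties that change with $q$.

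Knowing $q$ does not fix the line-of-sight motion. A half turn of the binary leaves the masses and all gravitational wave modes with even $m$ unchanged, but reverses the arm. Consider a uniform half ring of speed $\beta$, seen edge on, moving toward or away from the observer. For $\alpha=2$, which lies between the early and late heating slopes of Ref. [11],

$$\frac{M_{\rm app}}{M}=\frac2\pi\int_0^{\pi/2}\frac{(1-\beta^2)\,d\phi}{(1\mp\beta\cos\phi)^2}=\frac2\pi\big[\pm\beta+\gamma\arccos(\mp\beta)\big].\tag{18}$$

At $\beta=0.3$ the two values are 1.44 and 0.65.

The equatorial confinement seen at low $q$ in Ref. [2] does allow a bound for one event at any optical depth. Following Refs. [3,18], idealize the ejecta as a thin sheet, symmetric about the orbital plane. Each patch is an independent plane-parallel layer in its own rest frame. Its vertical structure, its frequency-dependent opacity and the time for which it traps radiation are arbitrary.

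**Result 5.** *For a thin sheet seen at inclination $\iota$,*

$$K(T,\mathbf n)\le\int dm\,\delta^2\,B(\delta|\cos\iota|)\,S(\delta T),\qquad B(\mu)=\sup_{z\ge0}\frac{e^{-z/\mu}}{E_2(z)}\le\frac1{1-\mu},\tag{19}$$

*where $E_2(z)=\int_0^1e^{-z/\mu}d\mu$.*

Sort the escaping radiation by the vertical optical depth $z$ of its last emission, measured at its own frequency. Each class has the normalized distribution $e^{-z/\mu}/E_2(z)$ in the comoving direction cosine $\mu$. Half of the total leaves through each face. The patch therefore radiates at most $B(\mu)$ times as strongly as an isotropic source of the same output.

Vertical momentum is invariant under boosts in the plane, so $\mu=\delta|\cos\iota|$. Radiation seen by time $T$ left the patch by $\tau=\delta T$, when at most $S(\delta T)\,dm$ had been produced. The aberration factor $\delta^2$ completes the first inequality. The second follows from $E_2(z)\ge(1-\mu)e^{-z/\mu}$.

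Because $\ln E_2$ is convex, the supremum occurs where $\mu=E_2(z)/E_1(z)$, with $E_1=-E_2'$. Taking $z=0.5,\,1,\,2,\,5$ gives $B=1.30,\,1.54,\,1.97,\,3.16$ at $\mu=0.58,\,0.68,\,0.77,\,0.87$.

For example, at $\iota=60^\circ$ with speeds up to $0.3c$, we have $\delta\le1.29$ and $B\le1.54$. For $\alpha=1.3$ this gives

$$M\ge \frac{K(T,\mathbf n)}{3.1\,S(T)}$$

at every epoch. Earlier descriptions of the inclination dependence use projected areas calibrated on grey simulations [19]. Equation (19) needs no calibration, although it is weak for nearly face-on views.

### D. Equation of State

Table I applies Eqs. (13), (15) and (16) to the binaries of Ref. [2]. It is an illustration only. It places all the ejecta at the tabulated speed, takes $\alpha=1.3$, and omits disk winds and simulation errors.

| EoS | $q$ | $M$ | $v/c$ | $M_{\rm app}$, one observer | $M_{\rm app}/M$, sky average |
|---|---|---|---|---|---|
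| NL3 | 1 | 0.015 | 0.45 | 0.011–0.030 | 1.07 |
| NL3 | 0.85 | 2.3 | 0.25 | 1.2–4.6 | 1.02 |
| DD2 | 1 | 0.43 | 0.30 | 0.38–0.59 | 1.03 |
| DD2 | 0.85 | 0.42 | 0.30 | 0.18–0.97 | 1.03 |
| DD2 | 0.76 | 1.3 | 0.30 | 0.56–3.0 | 1.03 |
| SFHo | 1 | 3.4 | 0.25 | 3.1–4.2 | 1.02 |
| SFHo | 0.85 | 2.2 | 0.25 | 1.1–4.4 | 1.02 |

**Table I.** Limits on the late-time apparent mass for any shape and opacity, with symmetric ejecta assumed at $q=1$. Masses are in $10^{-3}M_\odot$. The values of $M$ and $v$ come from Ref. [2].

If $q$ is unknown, an apparent mass of $2\times10^{-3}M_\odot$ is allowed by the ranges of all three EoS. At $q=1$ the three ranges are disjoint. At $q=0.85$ the DD2 range is separate from the other two.

For a population, Result 1 gives a test that requires none of the assumptions of sections III B and III C. Suppose the individual masses of event $i$ are measured. A candidate EoS then supplies, through simulations, an upper limit $U_i$ on the right side of Eq. (7) at a preassigned time $T_i$.

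Assume that the orientations are independent and isotropic, as in a volume-limited sample. If the candidate is correct, $X_i=K(T_i,\mathbf n_i)/U_i$ is nonnegative with conditional mean at most one. For fixed $0<\eta<1$, the products

$$Z_j=\prod_{i=1}^j(1-\eta+\eta X_i)\tag{20}$$

form a nonnegative supermartingale starting at one. Ville's inequality [20] says that such a sequence ever reaches $1/\epsilon$ with probability at most $\epsilon$. Rejecting the EoS when $Z_j\ge1/\epsilon$ thus has error probability at most $\epsilon$, for any opacities, shapes or beaming patterns.

Conversely, suppose the events are identically distributed and $\langle X\rangle>1$. As $\eta\to0$, $\eta^{-1}\langle\ln(1-\eta+\eta X)\rangle$ tends to $\langle X\rangle-1>0$. For small enough $\eta$, the law of large numbers then guarantees eventual rejection.

This test excludes an EoS that ejects too little. Under the assumptions of Result 2, the sample mean of $K$ also limits the mean ejecta mass from above, through Eqs. (11) and (13).

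Without the individual masses, $U_i$ must be maximized over $q$. For an equal mass event and the dynamical ejecta of Table I, this raises the ejecta term in $U_i$ by a factor of about 3 for DD2 and about 150 for NL3. These factors quantify the conclusion of Ref. [2].

## IV. Conclusions

We have shown that the time-weighted light of a merger outflow obeys an exact balance, Eq. (6), at any speed and for any flow, shape and opacity. It bounds the ejecta mass from below at every epoch. For homologous ejecta it determines the product of mass and time-weighted heating with an explicit error, and it is the only linear relation that is independent of the opacity.

This sharpens the finding of Lehner et al. in two ways. For one unequal mass event, the individual masses leave a Doppler ambiguity in the ejecta mass, whose range can reach a factor of five at $0.3c$. For randomly oriented events with measured masses, the ambiguity averages out, and the EoS can be tested without modelling the radiation transport.

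Two uncertainties remain outside these results. The nuclear power and its thermalization depend on composition and density, and hence on $q$. The relation between the EoS and the total ejected mass must still come from simulations. Spectral lines, or gravitational wave modes with odd $m$, could fix the direction of the tidal arm and so narrow the range for single events.
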